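\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem*{remark}{Remark}

\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title[Murphy's law for the scattering equations]{Murphy's law \\ for the scattering equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{S:Intro}

In \cite{V}, Varchenko studies the critical points of a \emph{master function}
\[
\Phi=f_1^{\lambda_1}\cdots f_r^{\lambda_r},
\]
where the $f_i$ are polynomials of degree one on $\mathbb C^n$ whose linear parts span the dual space. Write $U$ for the complement of the hyperplanes $f_i=0$. He conjectured the following, which was proved by Orlik and Terao \cite{OT} and by Silvotti \cite{Si}.

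\begin{nonumtheorem}
For generic weights $\lambda_i$, the function $\Phi$ has exactly $|\chi(U)|$ critical points in $U$, and all of them are nondegenerate.
\end{nonumtheorem}

The basic example is the arrangement $t_i=0$, $t_i=1$, $t_i=t_j$, whose complement is the moduli space $\mathcal M_{0,n+3}$. Here the critical points are the solutions of
\begin{equation}\label{E:scatter}
\frac{a_i}{t_i}+\frac{b_i}{t_i-1}+\sum_{j\ne i}\frac{s_{ij}}{t_i-t_j}=0,\qquad i=1,\dots,n,
\end{equation}
with weights $a_i$, $b_i$ and $s_{ij}=s_{ji}$. These are the \emph{scattering equations} of Cachazo, He and Yuan \cite{CHY}. They are also Bethe equations for Gaudin models, and likelihood equations in algebraic statistics \cite{ST}. For generic weights they have $n!$ solutions.

For special weights the critical points may be degenerate or fail to be isolated. Scherbak and Varchenko \cite{SV} found critical curves for master functions attached to $\mathfrak{sl}_2$, and Mukhin and Varchenko \cite{MV} related the critical sets for other Lie algebras to flag varieties. Cohen, Denham, Falk and Varchenko bounded the codimension of the critical set in terms of resonance, for a class of arrangements which includes the free ones \cite{CDFV1}. They also constructed critical sets from level sets of rational master functions, for instance from pencils of plane curves \cite{CDFV2}. These results lead to the question of which varieties, and which singularities, can occur as critical sets. We show that locally every variety occurs, and so does every isolated hypersurface singularity. The equations (\ref{E:scatter}) already suffice. Their arrangement has no moduli, so all of the geometry is encoded in the weights.

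In \S\ref{S:Geometry} we show that a scheme of finite type is locally cut out of some $\mathcal M_{0,n+3}$ by prescribing the values of cross ratios. This is a variant of von Staudt's constructions, which underlie the universality theorems of Mn\"ev \cite{Mn} and Vakil \cite{Va}.

In \S\ref{S:Remove} we turn each cross ratio condition into a master function. We use the function $z^\rho(1-z)^{1-\rho}$ with its single critical point $z=\rho$, as Belyi did in \cite{Be}. The first application is a way to discard unwanted solutions of (\ref{E:scatter}) by adding variables.

In \S\ref{S:Varieties} we prove the main result, Theorem \ref{T:main}. Every point of a reduced scheme of finite type over a field $k\subset\mathbb C$ has a Zariski neighborhood isomorphic to the \emph{entire} solution set of (\ref{E:scatter}), for some $n$ and some weights in $k$. At a smooth point this holds for the solution scheme itself. For $k=\mathbb Q$ the weights may be taken to be integers.

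In \S\ref{S:Isolated} we prove that every isolated hypersurface singularity occurs, up to adding squares of new variables. This determines exactly which schemes supported at one rational point are solution schemes. We do not classify the nonreduced solution schemes of positive dimension; see the remark at the end of \S\ref{S:Isolated}.

\section{Geometric prerequisites}\label{S:Geometry}

\subsection{Notation}
Throughout, $k$ is a subfield of $\mathbb C$. Let $M_n$ be the open subscheme of $\mathbb A^n_k$ on which $0,1,t_1,\dots,t_n$ are distinct. We call $0,1,\infty,t_1,\dots,t_n$ the \emph{marked points}. For $m\le n$, functions and forms on $M_m$ are pulled back to $M_n$ without change of notation.

A \emph{logarithmic form} on $M_n$ is a form
\[
\omega=\sum_i a_i\,d\log t_i+\sum_i b_i\,d\log(t_i-1)+\sum_{i<j}s_{ij}\,d\log(t_i-t_j)
\]
with coefficients in $k$. Its zero scheme $\Crit(\omega)\subset M_n$ is the scheme defined by (\ref{E:scatter}). It does not change when $\omega$ is multiplied by a nonzero constant, so for $k=\mathbb Q$ we can clear denominators. A local primitive of $\omega$ is called a \emph{potential}.

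We normalize the cross ratio by
\[
[a,b,c;w]=\frac{(w-a)(b-c)}{(w-c)(b-a)}.
\]
As a function of $w$ it is the M\"obius transformation taking $a,b,c$ to $0,1,\infty$. A \emph{relation} $e$ on $M_n$ is an equation
\[
z_e=\rho_e,
\]
where $z_e$ is the cross ratio of four different marked points and $\rho_e\in k\setminus\{0,1\}$.

\subsection{Constructions}

\begin{definition}
A construction over $M_m$ is a sequence of relations
\[
e_j:\quad [p_j,q_j,r_j;t_j]=\rho_j,\qquad j=m+1,\dots,n,
\]
where $p_j,q_j,r_j$ are three of the marked points $0,1,\infty,t_1,\dots,t_{j-1}$. We call $t_{m+1},\dots,t_n$ its new points.
\end{definition}

The relation $e_j$ determines $t_j$ as a morphism $M_{j-1}\to\mathbb P^1$, and it is an open condition that $t_j$ differ from the earlier marked points. Thus the subscheme of $M_n$ defined by a construction projects isomorphically onto an open subset $U$ of $M_m$. We call $U$ the \emph{domain} of the construction, and view the new points as regular functions on $U$.

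Suppose $x$ lies in the domains of two constructions, and no new point of the first has the same value at $x$ as a new point of the second. Performing one after the other then gives a construction whose domain contains $x$. We call it their \emph{concatenation}.

\begin{lemma}\label{L:construct}
Let $x$ be a closed point of $M_m$, with local ring $R$ and residue field $\kappa$. Let $g\in R$. For every finite set $\Sigma\subset\kappa$ there is a construction over $M_m$ such that
\begin{enumerate}
\item its domain contains $x$;
\item the values at $x$ of its new points lie outside $\Sigma$;
\item one of its new points is $\alpha g+\beta$, for some $\alpha\in k^\times$ and $\beta\in k$.
\end{enumerate}
\end{lemma}

\emph{Proof.} Let $\mathcal A$ be the set of $g\in R$ for which the lemma is true. By (2), constructions for finitely many elements of $\mathcal A$ can be chosen so that they may be concatenated.

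In each step below we extend a given construction by at most three points, which depend on a parameter in $k$. Their values at $x$ will be pairwise different nonconstant polynomials in the parameter. So for all but finitely many values of the parameter, these values differ from each other, from those of the earlier marked points, and from the elements of $\Sigma$. This preserves (1) and (2).

\emph{Constants.} The relation $[0,1,\infty;w]=\beta$ adjoins the point $w=\beta$. Hence $k\subset\mathcal A$. It follows from the definition that $k\mathcal A\subset\mathcal A$.

\emph{Affine maps.} Let $f$ be one of the $t_i$ already present, and let $\mu\in k\setminus\{0,1\}$. Adjoin the constant $\gamma=\beta/(1-\mu)$, and then the point $h$ given by $[\gamma,f,\infty;h]=\mu$. Explicitly,
\begin{equation}\label{E:affine}
\gamma=\frac{\beta}{1-\mu},\qquad h=\gamma+\mu(f-\gamma)=\mu f+\beta.
\end{equation}
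As polynomials in the parameter $\beta$ these have the different slopes $1/(1-\mu)$ and $1$. In particular $t_1,\dots,t_m\in\mathcal A$.

\emph{Sums.} Let $g_1,g_2\in\mathcal A$, and start from a construction containing $f_i=\alpha_ig_i+\beta_i$ for $i=1,2$. Choose $\alpha\in k^\times$ so that neither of the numbers $\mu_i=\alpha/\alpha_i$ equals $\pm1$. First use (\ref{E:affine}) to adjoin $h_1=\mu_1f_1+\beta_0$, for a suitable $\beta_0$. Then adjoin
\[
\frac{\beta}{1-\mu_2},\qquad h_2=\mu_2f_2+\beta,\qquad w=\frac{h_1+h_2}{2},
\]
the last by the relation $[h_1,h_2,\infty;w]=1/2$. The three slopes in $\beta$ are different. Since $w-\alpha(g_1+g_2)/2$ lies in $k$, we get $g_1+g_2\in\mathcal A$.

\emph{Inverses.} Let $g\in\mathcal A$ be a unit of $R$, and start from a construction containing $f=\alpha_0g+\beta_0$. With $\rho$ as the parameter, apply (\ref{E:affine}) with $\mu=2$ and $\beta=1-\rho-2\beta_0$. Then adjoin the point $w$ given by $[0,1,h;w]=\rho$. The three points are
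\begin{gather*}
\gamma=\rho-1+2\beta_0,\qquad h=2\alpha_0g+1-\rho,\\
w=\frac{\rho h}{h+\rho-1}=\rho+\frac{\rho(1-\rho)}{2\alpha_0g}.
\end{gather*}
The first two have slopes $1$ and $-1$ in $\rho$, and the third is quadratic. So $1/g\in\mathcal A$.

Now let $g\in\mathcal A$ be arbitrary, and choose $c\in k$ so that $h=g+c$ and $h+1$ are units of $R$. Hua's identity
\[
h^2+h=\left(\frac1h-\frac1{h+1}\right)^{-1}
\]
shows that $h^2$, and hence $g^2$, lies in $\mathcal A$. By polarization $\mathcal A$ is closed under products. It therefore contains $k[t_1,\dots,t_m]$ and the inverse of every polynomial which does not vanish at $x$. Thus $\mathcal A=R$.
\qed

\begin{proposition}\label{P:staudt}
Let $X$ be a scheme of finite type over $k$, and $x$ a closed point of $X$. There is a finite set $E$ of relations on some $M_n$ such that the subscheme
\[
Z=\{z_e=\rho_e\text{ for all }e\in E\}\subset M_n
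\]
is isomorphic to an open neighborhood of $x$ in $X$.
\end{proposition}

\emph{Proof.} We may assume $X$ is the closed subscheme of $\mathbb A^m_k$ defined by polynomials $F_1,\dots,F_r$. After translating by a suitable vector in $k^m$, we have $x\in M_m$. Lemma \ref{L:construct} and concatenation give a construction, with domain $U$ containing $x$, which has new points
\[
w_i=\alpha_iF_i+\beta_i,\qquad i=1,\dots,r.
\]
Since $\beta_i=w_i(x)$ and $x\in U$, we know $\beta_i\ne0,1$. Let $E$ consist of the relations of the construction together with the relations $[0,1,\infty;w_i]=\beta_i$. Then $Z$ projects isomorphically onto $X\cap U$.
\qed

\section{Removing solutions}\label{S:Remove}

To a relation $e$ we attach the form
\begin{equation}\label{E:eta}
\eta_e=\rho_e\,d\log z_e+(1-\rho_e)\,d\log(1-z_e)=\frac{\rho_e-z_e}{z_e(1-z_e)}\,dz_e.
\end{equation}
Both $z_e$ and $1-z_e$ are cross ratios of marked points, so $\eta_e$ is a logarithmic form.

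\begin{lemma}\label{L:extend}
Let $\omega$ be a logarithmic form on $M_m$, and $e_{m+1},\dots,e_n$ a construction over $M_m$ with domain $U$. Then projection gives an isomorphism of schemes
\[
\Crit\bigl(\omega+\eta_{e_{m+1}}+\dots+\eta_{e_n}\bigr)\cong\Crit(\omega)\cap U.
\]
\end{lemma}

\emph{Proof.} The variable $t_n$ occurs only in $\eta_{e_n}$, and $\partial z_{e_n}/\partial t_n$ is a unit on $M_n$. By (\ref{E:eta}), the coefficient of $dt_n$ in the sum is a unit times $z_{e_n}-\rho_{e_n}$. Every other coefficient of $\eta_{e_n}$ is a multiple of this function. Hence the ideal of the critical scheme is generated by $z_{e_n}-\rho_{e_n}$ and the coefficients of
\[
\omega+\eta_{e_{m+1}}+\dots+\eta_{e_{n-1}}.
\]
Repeating the argument, we find that it is generated by the functions $z_{e_j}-\rho_{e_j}$ and the coefficients of $\omega$.
\qed

\begin{proposition}\label{P:shrink}
Let $\omega$ be a logarithmic form on $M_m$, let $V$ be an open subscheme of $\Crit(\omega)$, and let $x$ be a closed point of $V$. Then there is a logarithmic form $\omega'$ on some $M_n$ such that $\Crit(\omega')$ is isomorphic to an open neighborhood of $x$ in $V$.
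\end{proposition}

\emph{Proof.} Choose a polynomial $g$ which vanishes on $\Crit(\omega)\setminus V$ but not at $x$. Apply Lemma \ref{L:construct} to $1/g$, and let $U$ be the domain of the resulting construction. The function $\alpha/g+\beta$ is regular on $U$, so $g$ has no zero there. Thus
\[
x\in\Crit(\omega)\cap U\subset V,
\]
and Lemma \ref{L:extend} gives $\omega'$.
\qed

\section{Arbitrary varieties}\label{S:Varieties}

Our main result is the following.

\begin{theorem}\label{T:main}
Let $X$ be a reduced scheme of finite type over $k$, and $x$ a point of $X$. There are an open neighborhood $X'$ of $x$ and a logarithmic form $\omega$ on some $M_n$ such that
\[
\Crit(\omega)_\red\cong X'.
\]
If $X$ is smooth at $x$, they can be chosen so that $\Crit(\omega)\cong X'$.
\end{theorem}

Lemma \ref{L:extend} does not apply to the set $E$ of Proposition \ref{P:staudt}, because the last $r$ relations introduce no new variable. So the forms $\eta_e$ may cancel at points where the relations fail. We must show that such points do not accumulate on $Z$, which may be arbitrarily singular. To do this we vary the weights.

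\subsection{Generic combinations}
Let $E$ be a finite set of relations on $M_n$. For $c\in\mathbb C^E$ put
\[
\omega_c=\sum_{e\in E}c_e\eta_e.
\]
A description of critical sets by level sets, in the spirit of the next lemma, is given in \cite{CDFV2}.

\begin{lemma}\label{L:level}
For $c$ outside a proper Zariski closed subset of $\mathbb C^E$, each function $z_e$ takes only finitely many values on the zeros of $\omega_c$ in $M_n(\mathbb C)$.
\end{lemma}

\emph{Proof.} Partition the algebraic set
\[
\{(c,t)\in\mathbb C^E\times M_n(\mathbb C):\ \omega_c\text{ vanishes at }t\}
\]
into finitely many smooth, irreducible, locally closed subvarieties $S$. By generic smoothness there is a dense Zariski open set $B\subset\mathbb C^E$ over which each $S$ is either empty or smooth.

The one-form $\sum c_e\eta_e$ on $\mathbb C^E\times M_n(\mathbb C)$ vanishes at each point of $S$, so its pullback to $S$ is zero. The $\eta_e$ are closed, and exterior differentiation gives
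\[
\sum_{e\in E}dc_e\wedge\eta_e=0\quad\text{on }S.
\]
Let $c\in B$, and let $v$ be a tangent vector to the fiber $S_c$. Contracting with $v$, we obtain $\sum\eta_e(v)\,dc_e=0$. The $dc_e$ are linearly independent on $S$ at points above $B$, so $\eta_e(v)=0$ for all $e$.

Thus each $\eta_e$ pulls back to zero on $S_c$. By (\ref{E:eta}), the function $z_e$ is constant on each of the finitely many components of $S_c$. The zero set of $\omega_c$ is the union of the fibers $S_c$, which proves the lemma.
\qed

\subsection{Proof of Theorem \ref{T:main}}
We may replace $x$ by a closed point in its closure, taken in the smooth locus if $X$ is smooth at $x$. Let $E$ and $Z\subset M_n$ be as in Proposition \ref{P:staudt}, and view $x$ as a point of $Z$. By (\ref{E:eta}), $Z$ is a closed subscheme of $\Crit(\omega_c)$ for every $c\in k^E$.

Since $\mathbb Z^E$ is Zariski dense in $\mathbb C^E$, we can choose $c\in\mathbb Z^E$ as in Lemma \ref{L:level}. The equations $z_e=\rho_e$ then define a subset of $\Crit(\omega_c)$ which is both open and closed. So there is an open subscheme $V$ of $\Crit(\omega_c)$ with $V_\red=Z$. The first assertion follows from Proposition \ref{P:shrink}.

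Now suppose $Z$ is smooth at $x$. The Zariski tangent space of $\Crit(\omega_c)$ at $x$ is the kernel of the Hessian of a potential. By (\ref{E:eta}) this Hessian is
\[
H_c=-\sum_{e\in E}\frac{c_e}{\rho_e(1-\rho_e)}\,dz_e\otimes dz_e.
\]
The $dz_e$ span the conormal space of $Z$ at $x$, so $H_c$ is a symmetric form on the normal space $T_xM_n/T_xZ$. Choose $E_0\subset E$ so that the $dz_e$ with $e\in E_0$ are a basis of the conormal space. When $c$ is the characteristic function of $E_0$, the form $H_c$ is nondegenerate on the normal space. Its determinant is therefore a nonzero polynomial in $c$, and we can choose $c\in\mathbb Z^E$ where it does not vanish.

For such $c$, the scheme $\Crit(\omega_c)$ has the same tangent space at $x$ as its smooth closed subscheme $Z$. Its local ring at $x$ is then regular of dimension $\dim_xZ$, and the two schemes agree near $x$. Another application of Proposition \ref{P:shrink} finishes the proof.
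\qed

\subsection{Integer weights}

\begin{corollary}
An irreducible complex variety is birational to a variety defined over $\overline{\mathbb Q}$ if and only if it is birational to a component of the solution set of (\ref{E:scatter}), for some $n$ and some integer weights.
\end{corollary}

\emph{Proof.} With integer weights, every component is defined over $\overline{\mathbb Q}$. Conversely, take a smooth model $X$ over a number field and regard it as a scheme over $\mathbb Q$. Apply Theorem \ref{T:main} with $k=\mathbb Q$ and clear denominators. The complex solution set is a disjoint union of dense open subsets of the Galois conjugates of $X$.
\qed

\begin{corollary}
For every number field $K$ there are $n$ and integer weights for which the solution scheme of (\ref{E:scatter}) is $\Spec K$.
\end{corollary}

\emph{Proof.} Take $k=\mathbb Q$ and $X=\Spec K$.
\qed

\begin{remark}
One cannot in general take $X'=X$ in Theorem \ref{T:main}, even for smooth affine $X$. Indeed $M_n$ is contained in $(\mathbb P^1\setminus\{0,1,\infty\})^n$, so every morphism $\mathbb G_m\to M_n$ is constant.
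\end{remark}

\section{Isolated singularities}\label{S:Isolated}

Not every nonreduced scheme can occur. An isolated solution of (\ref{E:scatter}) is a complete intersection, which rules out $\Spec k[u,v]/(u,v)^2$. In this section we find all those which are supported at a single rational point.

Write $\mm$ for the maximal ideal of $k[[u]]=k[[u_1,\dots,u_m]]$, and $J(f)$ for the ideal generated by the partial derivatives of $f$. Suppose $f\in\mm^2$ has finite Milnor number $\mu=\dim_k k[[u]]/J(f)$. Then $\mm^\mu\subset J(f)$, so Nakayama's lemma gives
\begin{equation}\label{E:jacobian}
G\equiv f\pmod{\mm^{\mu+2}}\quad\Longrightarrow\quad J(G)=J(f).
\end{equation}
If $f$ and $G$ converge, the same congruence implies that they differ by a holomorphic change of coordinates. This is Tougeron's finite determinacy theorem \cite[\S6]{AGV}.

\begin{theorem}\label{T:isolated}
Let $f\in k[u_1,\dots,u_m]$ satisfy $f(0)=0$ and have an isolated critical point at the origin. There is a logarithmic form $\omega$ on some $M_n$ such that
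\[
\Crit(\omega)\cong\Spec k[[u]]/J(f).
\]
In suitable holomorphic coordinates near the unique zero of $\omega$, a potential is
\[
f(u_1,\dots,u_m)+v_1^2+\dots+v_{n-m}^2.
\]
\end{theorem}

\emph{Proof.} Choose $x\in M_m(k)$, and use the coordinates $u=t-x$. We normalize all logarithms and potentials to vanish at the base point, so that their Taylor coefficients lie in $k$.

Let $F$ run through the monomials in $u$ of degrees $1,\dots,\mu+1$. For each $F$, Lemma \ref{L:construct} gives a construction $E_F$ over $M_m$, with $x$ in its domain, and a new point $w_F$ which equals $\alpha_FF+\beta_F$ on the domain. We choose these constructions so that they can be concatenated. Note that $\beta_F=w_F(x)\ne0$. The series
\begin{equation}\label{E:basis}
\log\left(1+\frac{\alpha_F}{\beta_F}F\right)=\frac{\alpha_F}{\beta_F}F+\text{terms of higher degree}
\end{equation}
form a basis of $\mm/\mm^{\mu+2}$.

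Fix $F$. We work on the space $M_{n_F}$ whose variables are $t_1,\dots,t_m$ and the new points of $E_F$, now regarded as independent. The construction determines a base point above $x$. The functions $u_i$ and $\zeta_e=z_e-\rho_e$, for $e\in E_F$, are local coordinates there, since their Jacobian matrix is triangular with nonzero diagonal entries. Let
\[
V_e(\zeta_e)=-\frac{\zeta_e^2}{2\rho_e(1-\rho_e)}+\cdots
\]
be the potential of $\eta_e$. There are unique $\lambda_e\in k$ such that
\[
Q=\log w_F-\sum_{e\in E_F}\lambda_e\log z_e
\]
satisfies $\partial Q/\partial\zeta_e=0$ at the base point, for all $e$. For a nonzero rational number $\epsilon$, put
\[
P_F=Q+\frac1\epsilon\sum_{e\in E_F}V_e.
\]
Then $dP_F$ is a logarithmic form, and the equations $\partial P_F/\partial\zeta_e=0$ read
\[
\epsilon\,\frac{\partial Q}{\partial\zeta_e}(u,\zeta)+V_e'(\zeta_e)=0.
\]
By the implicit function theorem they have a unique solution $\zeta(u,\epsilon)$ near $0$, which is holomorphic for small $(u,\epsilon)$. It satisfies
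\[
\zeta(u,0)=0,\qquad \zeta(0,\epsilon)=0,
\]
the second equation by the choice of the $\lambda_e$. For small $\epsilon$ the Hessian of $P_F$ in the variables $\zeta$ is nondegenerate at the base point. Define
\[
G_F(u)=P_F(u,\zeta(u,\epsilon)).
\]
Because $\zeta(0,\epsilon)=0$, the formal implicit function theorem over $k$ shows that $G_F\in k[[u]]$, and $G_F(0)=0$. We have $\zeta=O(\epsilon)$, and so $V_e/\epsilon=O(\epsilon)$, uniformly for small $u$. As $\epsilon\to0$, the Taylor coefficients of $G_F$ therefore tend to those of $Q(u,0)$, which is the series (\ref{E:basis}).

It follows that for a small enough $\epsilon$, which we now fix, the $G_F$ also form a basis of $\mm/\mm^{\mu+2}$. So there are $c_F\in k$ such that
\[
G=\sum_Fc_FG_F\equiv f\pmod{\mm^{\mu+2}}.
\]
Discard those $F$ with $c_F=0$, concatenate the remaining constructions, and let
\[
P=\sum_Fc_FP_F,\qquad\omega_0=dP.
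\]
Different $P_F$ share only the variables $u$. Hence the Hessian of $P$ in all the variables $\zeta$ is block diagonal and nondegenerate, and eliminating $\zeta$ from $P$ gives $G$. The completed local ring of $\Crit(\omega_0)$ at the base point is thus $k[[u]]/J(G)$, which equals $k[[u]]/J(f)$ by (\ref{E:jacobian}). By the Morse lemma with parameters, $P$ becomes $G(u)$ plus a sum of squares in the remaining variables. By finite determinacy we may replace $G$ by $f$.

The base point is an isolated point of $\Crit(\omega_0)$, so Proposition \ref{P:shrink} removes all the other solutions. In doing so it adds to the potential one term $V_e(\zeta_e)$ for each new variable, and the $\zeta_e$ are again independent coordinates. Each such term is the square of a coordinate, so the potential has the required form.
\qed

\begin{corollary}
Let $A$ be a finite local $k$-algebra with residue field $k$. Then $\Spec A$ is the solution scheme of (\ref{E:scatter}), for some $n$ and some weights in $k$, if and only if $A\cong k[[u]]/J(f)$ for some polynomial $f$.
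\end{corollary}

\emph{Proof.} One direction is Theorem \ref{T:isolated}. For the other, expand a potential at the unique solution, and use (\ref{E:jacobian}) to replace it by a Taylor polynomial.
\qed

\begin{remark}
Theorems \ref{T:main} and \ref{T:isolated} suggest a common generalization, that \emph{every} polynomial germ is a potential for (\ref{E:scatter}) up to adding squares. We have not proved this. The argument above matches only a finite jet of $f$, and a germ whose critical point is not isolated is not determined by any finite jet.
\end{remark}

\end{document}
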